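# Short proofs of the pumping lemmas for weighted automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chattopadhyay, Mazowiecki, Muscholl and Riveros proved five pumping lemmas for weighted automata over the natural, min-plus and max-plus semirings. We derive all five, at full strength, from two short arguments that insert or delete a loop. The strictness of the ambiguity hierarchy over both tropical semirings follows. The only outside result used is Ramsey's theorem for triangles.

## 1. Introduction

A weighted automaton (WA) assigns a value to a word by combining the weights of its accepting runs. Allowing one run per word, boundedly many, or polynomially many gives the unambiguous (U-WA), finitely-ambiguous (FA-WA) and polynomially-ambiguous (PA-WA) automata. Chattopadhyay, Mazowiecki, Muscholl and Riveros [CMMR21], extending [MR18], gave five pumping lemmas that separate these classes over the min-plus and max-plus semirings.

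In this paper we give simpler proofs of the five lemmas. Mark $n$ idempotent factors of a word, and pump those whose indices lie in a set $S$. Two facts determine what happens.

- Over the natural numbers, the matrix $D$ of an idempotent factor satisfies $D^{d+1}\ge D^d$, where $d$ is the number of states. The proof inserts one loop into each walk.
- For a tropical PA-WA, the output eventually grows by the optimal total weight of one loop per pumped factor. After subtracting this linear growth, deleting loops shows that the remainder is monotone, and inserting loops shows that it is bounded.

In each case, the sets $S$ singled out by the pumping lemma are exactly the subsets of a few fixed sets. The pigeonhole principle or a union bound then finishes the proof.

*Related work.* Separations by means of particular functions appear in [KLMP04, Kir08, DG19]. The pumping method has been carried over to trees [MNSU23], and pumping-like results over fields are proved in [MPS25]. The closest work is [CMMR21] itself, and we know of no later simplification of its proofs.

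Several of our ingredients are known. Uniqueness of cycles in a PA-WA is the easy half of a criterion of Weber and Seidl [WS91], and Lemma 5.4 is in the spirit of their counting of runs. The resulting shape of idempotent matrices is used in [CMMR21, JMP23]. Every edge of an idempotent Boolean matrix factors through a state with a loop; see for instance [Jec21]. That optimal cycles govern tropical growth is classical, and [AJM+26] is a recent study of the one-letter case.

*Differences with the original proofs.* From [CMMR21] we keep the idempotent refinements, the idea of recording states at the pumped factors, the description of decomposable sets by dominant cycles, the pigeonhole step, and the comparison of a polynomial with an exponential. The examples are also theirs, up to small changes. The following parts of their proofs are no longer needed.

- The induction over an order on states without loops, and the preliminary removal of infinite weights, give way to one injection (Lemma 3.3). It extends their easy case, a state with a loop, to the whole matrix at once.
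- The analysis of individual entries of tropical matrix powers, and the three separate analyses of pumped runs, give way to one bounded monotone sequence (Lemma 5.5). No structural property of finitely-ambiguous automata is used beyond uniqueness of cycles.
- The count of abstract runs by shortening the input word gives way to a direct encoding (Lemma 5.4).
- The greedy construction of a selection set becomes a union bound (Lemma 2.3).

*Organization.* Section 2 fixes notation. Sections 3 and 4 treat the natural numbers and finite minima. Section 5 treats the min-plus semiring, with lemmas that also cover the max-plus semiring of Section 6. Section 7 deduces the hierarchy.

## 2. Preliminaries

Write $[n]=\{1,\dots,n\}$. We use the *tropical* semirings
$$\mathbb N_{\min,+}=(\mathbb N\cup\{\infty\},\min,+),\qquad \mathbb N_{\max,+}=(\mathbb N\cup\{-\infty\},\max,+),$$
and the semiring $\mathbb N_{+,\times}=(\mathbb N\cup\{\infty\},+,\cdot)$, in which $0\cdot\infty=0$. Their zeros, denoted by $\mathbf 0$, are $\infty$, $-\infty$ and $0$ respectively. In the tropical case, $\operatorname{opt}$ stands for $\min$ or $\max$, according to the semiring.

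### 2.1. Weighted automata

A WA consists of a finite set $Q$ of states, a $Q\times Q$ matrix $M_a$ for each letter $a$ of a finite alphabet $\Sigma$, and vectors $I,F$ indexed by $Q$. We always write $d=|Q|$. For $w=a_1\cdots a_\ell$ put $M_w=M_{a_1}\cdots M_{a_\ell}$. The automaton computes $f(w)=I^TM_wF$, and such a function is called *recognisable*.

A *path* on $w$ is a sequence of states $p_0,\dots,p_\ell$ with $M_{a_t}(p_{t-1},p_t)\ne\mathbf 0$ for all $t$. We then write $p_0\xrightarrow{w}p_\ell$. The path is a *cycle at* $p_0$ if $p_0=p_\ell$, and an *accepting run* if $I(p_0)\neq\mathbf 0$ and $F(p_\ell)\ne\mathbf 0$.

In the tropical case, the weight of a path is the ordinary sum of its matrix entries. For an accepting run we also add $I(p_0)+F(p_\ell)$. Thus $f(w)$ is the optimal weight of an accepting run on $w$, or $\mathbf 0$ if there is none.

A WA is a U-WA, FA-WA or PA-WA if the number of accepting runs on $w$ is bounded by $1$, by a constant, or by a polynomial in $|w|$, respectively. We discard all states that lie on no accepting run.

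**Example 2.1.** Write a word over $\{a,b,\#\}$ as $w=w_0\#\cdots\#w_t$, with *blocks* $w_j\in\{a,b\}^*$. Define
$$\alpha_{\rm opt}(w)=\operatorname{opt}(|w|_a,|w|_b),\qquad \beta_{\rm opt}(w)=\operatorname*{opt}_j|w_j|,\qquad \gamma_{\rm opt}(w)=\sum_j\alpha_{\rm opt}(w_j).$$
Two disconnected states, one counting $a$'s and one counting $b$'s, form an FA-WA for $\alpha_{\rm opt}$. Allowing a free change of state on $\#$ gives a WA for $\gamma_{\rm opt}$. For $\beta_{\rm opt}$, use three states that skip a prefix, count the letters of one block, and skip the rest. There is one accepting run per block, so this is a PA-WA.

### 2.2. Idempotents and refinements

In a tropical semiring, identify all finite values. In $\mathbb N_{+,\times}$, identify all finite positive values. These identifications respect both operations and give the finite semirings $\{0,1\}$ and $\{0,1,\infty\}$. The image $\bar M$ of a value or matrix $M$ is its *abstraction*.

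A word $y$ is *idempotent* if $\bar M_y^2=\bar M_y$. Replacing such a factor $y$ by $y^i$, with $i\ge1$, changes neither the pairs of states joined by a path nor the abstraction of the output.

**Lemma 2.2.** *Given finitely many WA, there is $K\ge 1$ such that every word of length at least $K$ has a non-empty factor that is idempotent for all of them.*

*Proof.* For a word $a_1\cdots a_\ell$, colour each pair $s<t$ in $\{0,\dots,\ell\}$ by the tuple of the abstractions of $M_{a_{s+1}\cdots a_t}$ in the given automata. By Ramsey's theorem [Ram30], every large enough complete graph whose edges are coloured from a fixed finite set has a monochromatic triangle. The colour $E$ of this triangle satisfies $E\cdot E=E$. ∎

An *$n$-pumping representation* is a factorisation $w=u_0\underline{v_1}u_1\cdots\underline{v_n}u_n$ with all $v_k$ non-empty. We call it *$N$-long* if $|v_k|\ge N$ for all $k$. A *refinement*
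$$w=x_0\,\underline{y_1}\,x_1\cdots\underline{y_n}\,x_n$$
is obtained by shrinking each marked factor $v_k$ to a non-empty factor $y_k$ of it. For $S\subseteq[n]$, the word $w(S,i)$ is obtained by replacing $y_k$ with $y_k^i$ for every $k\in S$. By Lemma 2.2, every $K$-long representation has an *idempotent refinement*, meaning one in which every $y_k$ is idempotent.

### 2.3. Families of sets

A family $\mathcal Z$ of subsets of $[n]$ *covers* $S$ if $S\subseteq Z$ for some $Z\in\mathcal Z$. A *selection set* for a partition of $[n]$ into non-empty parts is a set with exactly one element from each part.

**Lemma 2.3.**

1. *If $\mathcal Z$ covers each of $S_1,\dots,S_t$ and $t>|\mathcal Z|$, then it covers $S_j\cup S_{j'}$ for some $j\ne j'$.*
2. *For every $d$ there is $\varphi_d:\mathbb N\to\mathbb N_{>0}$ with the following property. Suppose that $|\mathcal Z|\le(n+1)^{2d}$ and that $S_1,\dots,S_m$ is a partition of $[n]$ with $m\ge\varphi_d(\max_j|S_j|)$. Then some $S_j$ is covered, or some selection set is not covered.*

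*Proof.* Part 1 is the pigeonhole principle. For part 2 and $L\ge1$, choose $\varphi_d(L)$ so that
$$(Lm+1)^{2d}(1-1/L)^m<1\qquad\text{for all }m\ge\varphi_d(L).$$
Let $L=\max_j|S_j|$, so that $n\le Lm$. If no $S_j$ is covered, then each $Z\in\mathcal Z$ misses an element of every part. Hence $Z$ contains at most a fraction $(1-1/L)^m$ of the selection sets. Summed over $\mathcal Z$, these fractions total less than $1$. ∎

## 3. Functions recognisable over the natural numbers

The first pumping lemma concerns a single marked factor.

**Theorem 3.1** ([CMMR21, Theorem 3.1]). *For every $f$ recognisable over $\mathbb N_{+,\times}$ there is $N$ with the following property. Every $N$-long $1$-pumping representation has a refinement $x_0\underline{y}x_1$ for which the sequence $(f(x_0y^ix_1))_{i\ge N}$ is constant or strictly increasing.*

**Example 3.2.** The function $\alpha_{\min}$ is not recognisable over $\mathbb N_{+,\times}$. For any refinement of $a^{(N+1)^2}\underline{b^N}$, the sequence increases from $i=N$ to $i=N+1$, yet it is bounded.

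The proof rests on one matrix inequality.

**Lemma 3.3.** *Let $D$ be a $d\times d$ matrix over $\mathbb N_{+,\times}$ with $\bar D^2=\bar D$. Then $D^{d+1}=D^d+C$ for some matrix $C$ over $\mathbb N_{+,\times}$.*

*Proof.* Consider the graph of the non-zero entries of $D$, and give each walk the product of its entries as weight. Then $D^\ell(p,q)$ is the total weight of the walks of length $\ell$ from $p$ to $q$.

A walk of length $d$ repeats a state, and this state has a loop because $\bar D$ is idempotent. At the first position where the walk visits a state with a loop, insert that loop. The result has length $d+1$, the same endpoints, and at least the same weight. This map is injective, since it is undone by deleting the first entry of the walk that is a state with a loop. Hence $D^{d+1}\ge D^d$ entrywise. ∎

**Lemma 3.4.** *Let a WA over $\mathbb N_{+,\times}$ compute $f$, and fix an idempotent refinement of a word $w$ with $f(w)\ne\infty$. There is $Z\subseteq[n]$ such that, for every $S\subseteq[n]$, the sequence $(f(w(S,i)))_{i>d}$ is constant if $S\subseteq Z$ and strictly increasing otherwise.*

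*Proof.* Let $D_k=M_{y_k}$, and take $C_k$ from Lemma 3.3. If each $y_k$ is repeated $e_k\ge1$ times, the output is
$$I^TM_{x_0}D_1^{e_1}M_{x_1}\cdots D_n^{e_n}M_{x_n}F,$$
which is finite by idempotency. For $e_k>d$ we have
$$D_k^{e_k+1}=D_k^{e_k}+C_kD_k^{e_k-d}.$$
So raising $e_k$ by one adds to the output the same product with $C_kD_k^{e_k-d}$ in place of $D_k^{e_k}$. All exponents in this increment are positive, so its abstraction does not depend on them. For a given $k$, the increment is therefore always zero or never zero.

Let $Z$ be the set of those $k$ for which it is always zero. To conclude, pass from $w(S,i)$ to $w(S,i+1)$ by raising the exponents in $S$ one at a time. ∎

*Proof of Theorem 3.1.* Take $N=\max(K,d+1)$ and an idempotent refinement. If $f(w)=\infty$, the sequence is constantly $\infty$. Otherwise apply Lemma 3.4 with $n=1$. ∎

## 4. Finite minima of recognisable functions

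A function is *finite-min recognisable* if it equals $\min(f_1,\dots,f_s)$ for some $f_1,\dots,f_s$ recognisable over $\mathbb N_{+,\times}$. We say that $S$ is *flat* if the sequence $(f(w(S,i)))_i$ is eventually constant, and *growing* if it is eventually strictly increasing.

**Theorem 4.1** ([CMMR21, Theorem 4.1]). *For every finite-min recognisable $f$ there is $N$ such that every $N$-long $n$-pumping representation has a refinement with the following property. For all distinct non-empty sets $S_1,\dots,S_t\subseteq[n]$ with $t\ge N$,*

- *some $S_j$ is growing, or*
- *$S_j\cup S_{j'}$ is flat for some $j\ne j'$.*

**Example 4.2.** The function $\beta_{\min}$ is not finite-min recognisable. We may assume $N\ge2$. Take $\underline{a^N}\#\cdots\#\underline{a^N}$ with $N$ blocks. In any refinement, each set $[N]\setminus\{j\}$ is flat, whereas the union of two such sets is $[N]$, which is growing.

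*Proof of Theorem 4.1.* Take $K$ from Lemma 2.2 for the automata of $f_1,\dots,f_s$. Put $N=\max(K,s+1)$, and choose a refinement that is idempotent for all of them. Pumping does not affect which $f_j$ take the value $\infty$. So if $f(w)=\infty$, every set is flat and we are done.

Otherwise discard the $f_j$ with $f_j(w)=\infty$. Lemma 3.4 gives one set for each remaining function, and these sets form a family $\mathcal Z$ with $|\mathcal Z|\le s$.

If $S$ is not covered, all the sequences $(f_j(w(S,i)))_{i>d}$ are strictly increasing, so $S$ is growing. If $S$ is covered, at least one of them is constant and the non-constant ones tend to infinity, so $S$ is flat. Now apply Lemma 2.3(1). ∎

The proofs of Theorems 3.1 and 4.1 also apply if the output $\infty$ is regarded as the least value, a reading that [CMMR21] allows.

## 5. Polynomially-ambiguous functions over the min-plus semiring

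The third pumping lemma replaces unions of two sets by selection sets.

**Theorem 5.1** ([CMMR21, Theorem 5.1]). *Let a PA-WA over $\mathbb N_{\min,+}$ compute $f$. There are $N$ and $\varphi:\mathbb N\to\mathbb N$ such that every $N$-long $n$-pumping representation has a refinement with the following property. For every partition $S_1,\dots,S_m$ of $[n]$ with $m\ge\varphi(\max_j|S_j|)$,*

- *some $S_j$ is flat, or*
- *some selection set is growing.*

**Example 5.2.** No PA-WA over $\mathbb N_{\min,+}$ computes $\gamma_{\min}$. Take $(\underline{a^N}\,\underline{b^N}\#)^m$ with $m>\varphi(2)$, and let $S_j=\{2j-1,2j\}$. In any refinement, every $S_j$ is growing, whereas pumping a selection set leaves the value at $mN$.

The next three lemmas hold over **both** tropical semirings. Fix a PA-WA computing $f$.

**Lemma 5.3.**

1. *Two cycles at the same state on the same word are equal.*
2. *If $y$ is idempotent and $i\ge d$, then every path on $y^i$ reads one of the $i$ copies of $y$ along a cycle.*

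*Proof.* (1) Suppose that a state has two different cycles on $z$. The state lies on an accepting run, so there are words $u,u'$ such that $uz^tu'$ has at least $2^t$ accepting runs for every $t$. This contradicts polynomial ambiguity.

(2) Among the $i+1$ states that delimit the copies of $y$, some state $p$ repeats. So the path contains a cycle at $p$ on $y^t$, for some $t\ge1$. By idempotency there is also a cycle at $p$ on $y$. By (1), the first cycle is the second one repeated $t$ times. ∎

Now fix an idempotent refinement of a word $w$. Call $r=(r_1,\dots,r_n)\in Q^n$ a *profile* if some accepting run on
$$w([n],3)=x_0\,y_1^3\,x_1\cdots y_n^3\,x_n$$
reads the middle copy of each $y_k$ along a cycle at $r_k$. Such a run is a *witness* of $r$. Let $R$ be the set of profiles. Write $c_k(r)\in\mathbb N$ for the weight of the unique cycle at $r_k$ on $y_k$, and put $c_S(r)=\sum_{k\in S}c_k(r)$.

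**Lemma 5.4.** *We have $|R|\le(n+1)^{2d}$. If every word has at most $B$ accepting runs, then also $|R|\le B$.*

*Proof.* The second claim holds because a run witnesses at most one profile.

For the first claim, encode $r$ by recording, for each state, the first and last index at which it occurs in $r$, or $(0,0)$ if it does not occur. There are at most $(n+1)^{2d}$ codes. Suppose that $r$ and $r'$ have the same code. Given $k$, let $\ell\le k\le\ell'$ be the indices recorded for the state $r_k$. The witnesses of $r$ and $r'$ are both in this state just before the middle copy of $y_\ell$, and again just before the middle copy of $y_{\ell'}$. By Lemma 5.3(1) they agree in between, so $r'_k=r_k$. ∎

**Lemma 5.5.** *Suppose that $w$ has an accepting run. Then $R\ne\emptyset$, and for every $S\subseteq[n]$ and all large enough $i$,*
$$f(w(S,i+1))-f(w(S,i))=\operatorname*{opt}_{r\in R}\,c_S(r).$$

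*Proof.* Put $g_i=f(w(S,i))$. By idempotency, $g_i$ is finite for all $i\ge1$.

*Deleting cycles.* Let $i\ge d$, and take an optimal run on $w(S,i+1)$. Let $p_k$ and $q_k$ be its states before and after the $k$-th marked part. This part is $y_k^{i+1}$ if $k\in S$, and $y_k$ otherwise.

For $k\in S$, Lemma 5.3(2) gives a copy of $y_k$ in this part that is read along a cycle, say at $r_k$. For $k\notin S$, obtain $r_k$ in the same way from any path from $p_k$ to $q_k$ on $y_k^d$. In both cases, by including the cycle, we get paths from $p_k$ to $r_k$ and from $r_k$ to $q_k$ on positive powers of $y_k$. Idempotency gives
$$p_k\xrightarrow{y_k}r_k\xrightarrow{y_k}r_k\xrightarrow{y_k}q_k,$$
so $r=(r_1,\dots,r_n)$ is a profile. Deleting the chosen cycles for $k\in S$ from the optimal run leaves an accepting run on $w(S,i)$ of weight $g_{i+1}-c_S(r)$.

*Inserting cycles.* We now know that $R\ne\emptyset$. Let $\delta$ be the optimum in the statement, and take a witness of a profile that attains it. For $k\notin S$, replace the path on $y_k^3$ by a fixed path on $y_k$ with the same endpoints. For $k\in S$, traverse the middle cycle $i-2$ times. For every $i\ge2$ this gives an accepting run on $w(S,i)$ of weight $i\delta+\kappa$, where $\kappa$ does not depend on $i$.

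Over $\mathbb N_{\min,+}$, the two constructions show that for all $i\ge\max(d,2)$,
$$g_i\le g_{i+1}-c_S(r)\le g_{i+1}-\delta\qquad\text{and}\qquad g_i\le i\delta+\kappa.$$
So the integer sequence $g_i-i\delta$ is eventually non-decreasing and bounded above. Over $\mathbb N_{\max,+}$ all three inequalities are reversed, so the sequence is eventually non-increasing and bounded below. In either case it is eventually constant. ∎

*Proof of Theorem 5.1.* Take $N=K$, $\varphi=\varphi_d$ and an idempotent refinement. If $f(w)=\infty$, every set is flat. Otherwise let $\mathcal Z$ consist of the sets
$$\{k: c_k(r)=0\},\qquad r\in R.$$
Weights are non-negative, so Lemma 5.5 shows that covered sets are flat and all other sets are growing. By Lemma 5.4, $|\mathcal Z|\le(n+1)^{2d}$. Apply Lemma 2.3(2). ∎

## 6. Pumping lemmas over the max-plus semiring

Let $f:\Sigma^*\to\mathbb N$. A refinement is *linear* if, for every $S\subseteq[n]$, the difference $f(w(S,i+1))-f(w(S,i))$ is eventually equal to a constant $\Delta(S)$. The set $S$ is then *decomposable* if $\Delta(S)=\sum_{k\in S}\Delta(\{k\})$.

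**Theorem 6.1** ([CMMR21, Theorem 6.1]). *Let an FA-WA over $\mathbb N_{\max,+}$ compute $f:\Sigma^*\to\mathbb N$. There is $N$ such that every $N$-long $n$-pumping representation has a linear refinement with the following property. For all distinct non-empty sets $S_1,\dots,S_t\subseteq[n]$ with $t\ge N$,*

- *some $S_j$ is not decomposable, or*
- *there are $j\ne j'$ such that $\{k,k'\}$ is decomposable for all $k\in S_j$ and $k'\in S_{j'}$.*

**Theorem 6.2** ([CMMR21, Theorem 6.5]). *Let a PA-WA over $\mathbb N_{\max,+}$ compute $f:\Sigma^*\to\mathbb N$. There are $N$ and $\varphi:\mathbb N\to\mathbb N$ such that every $N$-long $n$-pumping representation has a linear refinement with the following property. For every partition $S_1,\dots,S_m$ of $[n]$ with $m\ge\varphi(\max_j|S_j|)$,*

- *some $S_j$ is decomposable, or*
- *some selection set is not decomposable.*

**Example 6.3.** No FA-WA over $\mathbb N_{\max,+}$ computes $\beta_{\max}$. Take the representation of Example 4.2 and the sets $S_j=\{j\}$. These sets are decomposable, but for $j\ne j'$ we have
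$$\Delta(\{j,j'\})=\max(|y_j|,|y_{j'}|)<|y_j|+|y_{j'}|=\Delta(\{j\})+\Delta(\{j'\}).$$

**Example 6.4.** No PA-WA over $\mathbb N_{\max,+}$ computes $\gamma_{\max}$. Take the representation and partition of Example 5.2. Each part $S_j$ that meets $S$ contributes $\max_{k\in S\cap S_j}|y_k|$ to $\Delta(S)$, and the other parts contribute nothing. So no $S_j$ is decomposable, whereas every selection set is.

*Proof of Theorems 6.1 and 6.2.* Take an idempotent refinement. Since $f(w)\in\mathbb N$, Lemma 5.5 applies. It shows that the refinement is linear, with $\Delta(S)=\max_{r\in R}c_S(r)$.

In particular, $c_k(r)\le\Delta(\{k\})$ for all $k$ and $r$. Therefore $S$ is decomposable exactly when a single profile attains equality for all $k\in S$. Equivalently, $S$ is covered by the family $\mathcal Z$ of the sets
$$\{k: c_k(r)=\Delta(\{k\})\},\qquad r\in R.$$

For Theorem 6.1, let $B$ bound the number of accepting runs, and take $N=\max(K,B+1)$. Lemma 5.4 gives $|\mathcal Z|\le B$. If all $S_j$ are decomposable, then Lemma 2.3(1) gives $j\ne j'$ such that $S_j\cup S_{j'}$ is covered. All subsets of this union are then decomposable.

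For Theorem 6.2, take $N=K$ and $\varphi=\varphi_d$, and apply Lemmas 5.4 and 2.3(2). ∎

## 7. Conclusion

All five pumping lemmas are now proved. We end with their main consequence in [CMMR21].

**Corollary 7.1.** *Over each tropical semiring, the classes of computed functions satisfy*
$$\text{U-WA}\subsetneq\text{FA-WA}\subsetneq\text{PA-WA}\subsetneq\text{WA}.$$

*Proof.* We use the three functions of Example 2.1.

A U-WA has at most one profile, so the eventual increment in Lemma 5.5 is additive in $S$. Consider any refinement of $\underline{a^K}\,\underline{b^K}$ and the sets $\{1\}$, $\{2\}$, $\{1,2\}$. Their increments are $0,\,0,\,\min(|y_1|,|y_2|)$ for $\alpha_{\min}$, and $|y_1|,\,|y_2|,\,\max(|y_1|,|y_2|)$ for $\alpha_{\max}$. Neither triple is additive, so the first inclusion is strict.

Over $\mathbb N_{\max,+}$, the second inclusion is strict by Example 6.3. Suppose that a min-plus WA with at most $B$ accepting runs per word computes $\beta_{\min}$. Take an idempotent refinement of $\underline{a^K}\#\cdots\#\underline{a^K}$ with $n=B+1$ blocks. The family in the proof of Theorem 5.1 has at most $B$ members. It covers every $[n]\setminus\{j\}$ but not $[n]$, which contradicts Lemma 2.3(1).

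The last inclusion is strict by Examples 5.2 and 6.4. ∎
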